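\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the Lower Bound for\\ Universal Cost-Sharing Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multicast game, $k$ players connect to the root of an undirected
graph and divide the cost of the edges according to a protocol. A
{\em universal} protocol may be tailored to the graph, but not to the
set of players. Christodoulou and Sgouritsa proved that on some graphs
every universal protocol has Price of Anarchy $\Omega(\log k)$. Their
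proof uses iterated hypergraph Ramsey theory, Hall's theorem and an
analysis of best-response dynamics.

We give a short elementary proof of this theorem. The main observation
is that, for any order of the vertices of a hypercube, a random walk
of length $2^r$ follows the worst-case ``zig-zag'' pattern of the
greedy Steiner tree algorithm with probability at least $4^{1-2^r}$.
This takes one application of the Cauchy--Schwarz inequality per
scale. The same walk handles weighted protocols, and a one-edge
shortcut argument shows that every equilibrium of the resulting game
is expensive.
\end{abstract}

\section{Introduction}

\paragraph{Network Cost-Sharing Games.}
In the {\em multicast game}~\cite{ADKTWR08}, each of $k$ players sits
at a vertex of an undirected graph and selects a path to a common
root. Every edge that is used must be paid for by its users, and a
{\em cost-sharing protocol} says how. The quality of a protocol is
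measured by its {\em Price of Anarchy} (PoA), which compares the worst
Nash equilibrium with a minimum Steiner tree.

\paragraph{Cost-Sharing Design under Uncertainty.}
Chen, Roughgarden and Valiant~\cite{CRV10} showed that a designer who
knows both the graph and the players can guarantee constant PoA,
whereas for a designer who knows neither the right answer is
$\Theta(\log k)$. Christodoulou and Sgouritsa~\cite{CS} introduced
{\em universal} protocols, whose designer knows the graph but not the
players. Their main theorem says that in the worst case this knowledge
is of no use: on some graphs, every universal protocol has PoA
$\Omega(\log k)$.

\begin{example}{\bf (Ordered protocols).}
Suppose that the designer orders the vertices and charges each edge to
its earliest user. In equilibrium, the players then run the greedy
algorithm for the online Steiner tree problem. The classical bad input
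for that algorithm~\cite{IW91} is a path whose endpoints arrive first,
then its midpoint, then the midpoints of its halves, and so on. The
adversary must find such a path, whatever order was chosen.

For a path of length two this is easy. In a regular graph, half of the
directed edges lead to an earlier vertex. By convexity, at least a
quarter of the two-step walks therefore have both ends earlier than
the middle, and if the degree is large then few of these walks
backtrack. Our proof repeats this argument at every scale.
\end{example}

\paragraph{Results.}
We reprove the main theorem of~\cite{CS}, in the same model and for
the same protocols. For every $k\ge4$ we describe a graph on which
every universal protocol admits a set of $k$ players, and an
equilibrium, whose cost is at least $(\log_2k-1)/12$ times the optimum
(Theorem~\ref{thm:main}). The proof uses no result of~\cite{CS}. The
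graph is built on a hypercube of dimension $k^44^k$, while the
dimension in~\cite{CS} is an iterated hypergraph Ramsey number.

\paragraph{Techniques.}
We keep the outline of~\cite{CS}: the graph is a hypercube with
shortcuts and with two parallel links from each vertex to the root,
and the adversary looks either for many players of similar weight or
for a zig-zag path of players with very different weights. This case
distinction goes back to~\cite{CRV10}. Each of the three main steps of
the earlier proof is replaced.
\begin{itemize}
\item The zig-zag path is found in~\cite{CS} by repeated use of a
Ramsey theorem for hypercubes, in the style of Alon et
al.~\cite{ARSV06}. We obtain it from a random walk and the
Cauchy--Schwarz inequality (Section~\ref{sec:zigzag}).
\item To separate the weights, \cite{CS} attaches many copies to each
vertex and selects among them with Hall's theorem and a further
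combinatorial lemma. We need no copies, as a union bound for the same
random walk suffices.
\item An expensive equilibrium is reached in~\cite{CS} through
best-response dynamics. We add $1$ to the length of every edge, so
that a direct edge always beats a detour. It follows in a few lines
that {\em all} equilibria on the zig-zag path are expensive
(Section~\ref{sec:all}).
\end{itemize}

\paragraph{Related Work.}
The characterization of stable protocols in~\cite{CRV10}, which
underlies the model, was extended in~\cite{GMW14}. Lower bounds for
graph-aware protocols in directed networks appear in~\cite{CGLS20}. We
know of no proof of the undirected bound other than that of~\cite{CS}.

Random walks on expanders were used as adversarial inputs for the
universal TSP and Steiner tree problems by Gorodezky et
al.~\cite{GKSS10} and Bhalgat et al.~\cite{BCK11}; see
also~\cite{EM21}. Those results concern a fixed tour or fixed paths to
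the root, whereas here a player may attach herself to any earlier
player. The existence of {\em some} metric space that contains an
isometric zig-zag path under every order is also an instance of the
ordering property of finite metric spaces, which can be derived from
structural Ramsey theory~\cite{Nes07} or from random constructions on
hypergraphs of large girth~\cite{NR78,AKL14}. We use neither. Splitting
a walk at its midpoint and applying Cauchy--Schwarz is a standard way
to prove walk-counting inequalities such as that of Blakley and
Roy~\cite{BR65}; what we add is that the splitting is compatible with
the zig-zag pattern.

\section{Model and definitions}
\label{sec:model}

\paragraph{Multicast Games.}
Let $G$ be a finite connected undirected graph, possibly with parallel
edges, with root $t$ and edge costs $c_e\ge0$. Write $V$ for the set
of vertices other than $t$. An adversary activates a set
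$S\subseteq V$ of {\em players}, and each of them chooses a simple
path to $t$. If $R$ is the set of users of an edge $e$, then $v\in R$
pays $\xi(v,R)\,c_e$ for it, where the fractions $\xi(v,R)$ are
nonnegative and sum to $1$ over $v\in R$. A choice of paths is a
(pure) {\em Nash equilibrium} (NE) if no player can lower her total
payment by changing her own path. Its {\em cost} is the total cost of
the edges in use, and $\OPT(S)$ is the least cost of any choice of
paths. The PoA is the largest ratio between the cost of a NE and
$\OPT(S)$.

\paragraph{Universal Cost-Sharing Protocols.}
A universal protocol is chosen with knowledge of $G$ but not of $S$,
and it is required to be {\em stable}: a NE must exist for every $S$.
On the basis of the characterization in~\cite{CRV10}, the model
of~\cite{CS} restricts the designer to the following family, and we
adopt the same convention.

\paragraph{Generalized Weighted Shapley Protocols (GWSPs).}
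The designer chooses an ordered partition $(U_1,\dots,U_h)$ of $V$
into {\em classes} and a weight $w_v>0$ for each $v\in V$. These may
depend on $G$ in any way, and they apply to all edges. Given $R$, let
$A=R\cap U_s$, where $U_s$ is the first class that meets $R$. Users
outside $A$ pay nothing. Two formulas for the share of $v\in A$ appear
in~\cite{CS}:
\[
\text{(P)}\quad \xi(v,R)=\frac{w_v}{\sum_{u\in A}w_u},
\qquad\qquad
\text{(S)}\quad \xi(v,R)=\frac{f(A)-f(A\setminus\{v\})}{w_v}.
\]
In (S), the {\em edge potential} $f$ is the set function determined
recursively by $f(\emptyset)=0$ and
\begin{equation}\label{eq:potential}
\sum_{v\in A}\frac{f(A)-f(A\setminus\{v\})}{w_v}=1
\qquad\text{for all nonempty }A;
\end{equation}
in particular $f(\{v\})=w_v$. The proportional formula (P) is given in
Section~2 of~\cite{CS}, and the potential-based formula (S)
of~\cite{CRV10} is the one used in Section~4 there. They can differ
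when $|A|\ge3$, and our proof covers both.

\paragraph{Hypercubes.}
The hypercube $Q_n$ has vertex set $\{0,1\}^n$, and $d$ denotes the
Hamming distance. Two vertices are {\em neighbors} if they are at
distance $1$. A {\em random walk} on $Q_n$ starts at a uniformly
random vertex, and at each step flips an independent, uniformly random
coordinate. All walks of a given length are equally likely.

\section{Zig-zag Walks in Hypercubes}
\label{sec:zigzag}

Fix any function $\ell:\{0,1\}^n\to\mathbb Z$, and call $\ell(v)$ the
{\em level} of $v$. We use the zig-zag pattern of~\cite{IW91,CS}, but
we allow ties and repeated vertices, and we define it recursively.

\begin{definition}[Zig-zag walk]
Every walk of length $1$ is {\em zig-zag}. For $r\ge1$, a walk
$(x_0,\dots,x_{2^r})$ is {\em zig-zag} if both of its halves are
zig-zag and $\ell(x_{2^{r-1}})\ge\max\{\ell(x_0),\ell(x_{2^r})\}$.
\end{definition}

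For instance, a walk with levels $1,7,4,6,3,8,5,9,2$ is zig-zag. The
first lemma explains why such walks are costly, and the second shows
that they are abundant.

\begin{lemma}\label{lem:far}
Let $(x_0,\dots,x_{2^r})$ be zig-zag, let $0<i<2^r$, and let $2^j$ be
the largest power of two that divides $i$. Then
$\ell(x_m)\ge\ell(x_i)$ whenever $|m-i|<2^j$.
\end{lemma}

\begin{proof}
In a zig-zag walk, the level of every interior vertex is at least the
levels of both endpoints. Indeed, this holds for the midpoint by
definition, and by induction on the two halves no interior vertex has
a lower level than the midpoint. Apply this to
$(x_{i-2^j},\dots,x_i)$ and $(x_i,\dots,x_{i+2^j})$, which arise by
repeated halving and hence are zig-zag.
\end{proof}

\begin{lemma}\label{lem:walk}
A random walk of length $2^r$ on $Q_n$ is zig-zag with probability at
least $4^{1-2^r}$.
\end{lemma}

\begin{proof}
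Let $z_r$ be this probability, so that $z_0=1$. Call a zig-zag walk
{\em descending} if the level of its first vertex is at least that of
its last, and let $q(v)$ be the probability that a random walk of
length $2^r$ started at $v$ is a descending zig-zag walk. The reverse
of a zig-zag walk is zig-zag, and at least one of the two is
descending. Hence $\E[q(v)]\ge z_r/2$ for a uniformly random $v$.

A walk of length $2^{r+1}$ is zig-zag exactly when its two halves,
read outwards from the midpoint, are descending zig-zag walks. The
midpoint of a random walk is uniform, and given the midpoint these
halves are independent random walks. By Cauchy--Schwarz,
\[
z_{r+1}=\E[q(v)^2]\ge\big(\E[q(v)]\big)^2\ge z_r^2/4,
\]
and the bound follows by induction.
\end{proof}

The point is that this bound does not depend on $n$. A random walk of
length $L=2^r$ flips some coordinate twice with probability at most
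$L^2/n$. So for $n\ge L^24^L$, every order of $Q_n$ has a
distance preserving zig-zag path, which is the Ramsey-type theorem
of~\cite[Section~3]{CS}.

\section{Lower Bound for all universal protocols}
\label{sec:all}

\subsection{Cost-Sharing Preliminaries}

We need two properties of a GWSP: a player pays almost nothing in the
presence of a much heavier one, and a crowd of similar players pay
little each. Estimates of this kind appear in~\cite{CRV10}. We derive
them from the standard description of weighted Shapley values by
exponential random variables (see~\cite{KS87,KR15}).

\begin{lemma}\label{lem:levels}
For every GWSP there is a function $\ell:V\to\mathbb Z$ such that, for
all $R\subseteq V$, all $u,v\in R$ and all integers $k\ge1$:
\begin{enumerate}[label=(\alph*)]
\item if $\ell(v)\ge\ell(u)+2k$, then $\xi(v,R)\le k^{-2}$;
\item if $\ell$ is constant on $R$, then $\xi(v,R)\le|R|^{-1/2}$.
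\end{enumerate}
\end{lemma}

\begin{proof}
We first rewrite (S). Let $(Z_u)_{u\in V}$ be independent exponential
variables of mean $1$, and put $F(A)=\E[\max_{u\in A}w_uZ_u]$, with
$\max\emptyset=0$. For $v\in A$ and
$M=\max_{u\in A\setminus\{v\}}w_uZ_u$, memorylessness gives
\[
F(A)-F(A\setminus\{v\})=\E[(w_vZ_v-M)^+]=w_v\Pr[w_vZ_v>M].
\]
These probabilities sum to $1$ over $v\in A$, so $F$
satisfies~\eqref{eq:potential} and $F=f$. Thus, under (S), the share
of $v\in A$ is the probability that $v$ maximizes $w_uZ_u$ over
$u\in A$.

Under either formula, multiplying the weights of a class by a constant
changes no share. We may therefore assume that each weight is at most
half of every weight in an earlier class. Set
$\ell(v)=\lfloor-\log_2w_v\rfloor$, so that later classes have
strictly higher levels. Let $A$ be the part of $R$ in the first class
that meets it.

(a) If $v\notin A$, she pays nothing. Otherwise $u\in A$ as well,
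since $\ell(u)<\ell(v)$. Under (P), and also under (S) because
$\Pr[w_vZ_v>w_uZ_u]=w_v/(w_u+w_v)$, we get
$\xi(v,R)\le w_v/w_u\le2^{1-2k}\le k^{-2}$.

(b) Here $A=R$, and all weights in $R$ are within a factor of $2$.
Under (P), $\xi(v,R)\le2/(|R|+1)\le|R|^{-1/2}$. Under (S), let
$N=\max_{u\in R\setminus\{v\}}Z_u$. Then
\[
\xi(v,R)\le\Pr[Z_v>N/2]=\E[e^{-N/2}]\le\big(\E[e^{-N}]\big)^{1/2}
=\Pr[Z_v>N]^{1/2}=|R|^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:main}
For every integer $k\ge4$ there is a rooted graph $G_k$ with the
following property. For every universal cost-sharing protocol on $G_k$
there are a set $S$ of $k$ players and a NE for $S$ of cost at least
$\frac1{12}(\log_2k-1)\cdot\OPT(S)$. Hence every universal protocol on
$G_k$ has PoA $\Omega(\log k)$.
\end{theorem}

\begin{proof}
Let $r$ be the integer with $2^r<k\le2^{r+1}$. We prove the ratio
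$r/12$.

\medskip\noindent\textbf{Graph Construction.}
Let $n=k^44^k$ and $V=\{0,1\}^n$. Join every two distinct vertices
$u,v\in V$ by an edge of cost $\min\{d(u,v)+1,\,k\}$. Join every
vertex of $V$ to the root $t$ by two parallel edges, a {\em cheap} one
of cost $k$ and an {\em expensive} one of cost $k^{3/2}/2\ge k$. Every
edge costs at least $2$, and the graph has the following
{\em shortcut property}.
\begin{quote}
If $(a,y,b)$ is a path of two edges with $a,y\in V$, then some edge
from $a$ to $b$ has cost $\gamma\le k$, and the two edges of the path
together cost at least $\gamma+1$.
\end{quote}
To see this, take the cheapest edge from $a$ to $b$. If one of the two
edges costs at least $k$, as happens when $b=t$, then together they
cost at least $k+2$. Otherwise they cost
$d(a,y)+d(y,b)+2\ge d(a,b)+2\ge\gamma+1$.

Now fix a universal protocol, and let $\ell$ be the level function of
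Lemma~\ref{lem:levels}. There are two cases.

\medskip\noindent\textbf{Shapley-like cost-sharing.}
Suppose that some vertex $v$ has $k$ neighbors in $Q_n$ of the same
level, and let $S$ consist of them. Let each player go directly to $v$
and then take the expensive edge $e$ from $v$ to $t$. By
Lemma~\ref{lem:levels}(b), she pays at most $2+k/2\le k$.

This is a NE. If a player changes to a path whose last edge is not
$e$, she pays at least $k$ for that edge alone. If her new path ends
with $e$, her share of $e$ is unchanged, and she pays at least $2$ for
her first edge, which nobody else uses. The NE costs at least
$k^{3/2}/2$, while the cheap edge at $v$ gives $\OPT(S)\le3k$. The
ratio is at least $\sqrt k/6\ge r/12$.

\medskip\noindent\textbf{Ordered-like cost-sharing.}
Suppose instead that every vertex has fewer than $k$ neighbors in
$Q_n$ of each level. Take a random walk $(x_0,\dots,x_{k-1})$ on
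$Q_n$. Call step $i$ {\em bad} if it flips a coordinate that was
flipped before, or if $|\ell(x_i)-\ell(x_m)|<2k$ for some $m<i$. Given
$x_0,\dots,x_{i-1}$, the second condition forbids at most $k(4k-1)$
levels. So at most $k+k^2(4k-1)\le4k^3$ of the $n$ choices for $x_i$
are bad, and
\[
\Pr[\text{some step is bad}]\le\frac{4k^4}{n}=4^{1-k}<4^{1-2^r}.
\]
By Lemma~\ref{lem:walk}, there is a walk with no bad step whose
initial part $(x_0,\dots,x_{2^r})$ is zig-zag. Let $S$ be its vertex
set. Then $d(x_i,x_m)=|i-m|$ for all $i,m$, and the levels of any two
players differ by at least $2k$. The walk and one cheap edge give
$\OPT(S)\le3k$.

Say that a player {\em precedes} another if her level is lower. By
stability there is a NE for $S$; fix any one.

\begin{claim}\label{cl:direct}
The path of each player $v$ visits only $v$, the root, and players who
precede $v$.
\end{claim}

\begin{proof}
Let $v$ be the first player for whom this fails. Let $y$ be an
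offending vertex on her path, and let $a$ and $b$ come just before and
after it. By the choice of $v$, no player who precedes her visits $y$.
So $v$ precedes all other users of her two edges at $y$, and by
Lemma~\ref{lem:levels}(a) she pays a fraction at least
$1-\frac{k-1}{k^2}>\frac{k}{k+1}$ of each. With $\gamma\le k$ as in
the shortcut property, these two edges cost her more than
$\frac{k}{k+1}(\gamma+1)\ge\gamma$. Going directly from $a$ to $b$
costs her at most $\gamma$ and leaves her other payments unchanged.
This contradicts the equilibrium condition.
\end{proof}

Thus the first edge of each player leads to the root or to a player
who precedes her. In particular, different players have different
first edges. Let $0<i<2^r$, and let $2^j$ be the largest power of two
dividing $i$. By Lemma~\ref{lem:far}, every player who precedes $x_i$
is at distance at least $2^j$ from her. Since also $k>2^j$, her first
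edge costs at least $2^j$. For each $j=0,\dots,r-1$ there are
$2^{r-1-j}$ such indices $i$, so the NE costs at least
\[
\sum_{j=0}^{r-1}2^{r-1-j}\cdot2^j=r\,2^{r-1}\ge\frac{rk}{4}
\ge\frac{r}{12}\cdot\OPT(S).\qedhere
\]
\end{proof}

\end{document}
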